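\documentclass[11pt]{article}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}{Condition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\EX}{\mathbf E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the likelihood central limit theorem\\ for multiscale filtering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A fast ergodic diffusion with time scale $\delta$ is observed through a bounded function in white noise. Papanicolaou and Spiliopoulos proved that the log-likelihood of this model differs from that of the averaged model by an asymptotically normal quantity of order $\sqrt\delta$, at every value of the parameter. We give a short proof of their theorem that uses neither the filtering equations nor the convergence of the filter. The ratio of the two likelihoods is replaced by its Wiener chaos expansion up to order two. The mean square of the error is determined by the overlap of two independent hidden paths, and one elementary inequality bounds it. What remains is a stochastic integral with a Gaussian integrand, to which the martingale central limit theorem applies. Combined with a known polynomial ergodicity estimate, the argument also shows that the discrete spectrum and the summability condition in the original theorem are unnecessary.
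\end{abstract}

\noindent{\bf Keywords.} Nonlinear filtering, fast mean reversion, likelihood ratio, Wiener chaos, central limit theorem.\\
{\bf Subject classifications.} 93E11, 60G35, 60F05

\section{Introduction}\label{S:Intro}

This paper concerns the likelihood function of a partially observed diffusion with two time scales. A hidden ergodic process $X^\delta$ moves on the time scale $\delta\ll1$, and the data $Y^\delta$ consist of the time integral of $h_\theta(X^\delta)$ plus Brownian noise. The likelihood of the parameter $\theta$ is an integral over hidden paths. Replacing $h_\theta(X^\delta)$ by its invariant mean gives a reduced likelihood, which is explicit. The question is how large an error this replacement causes.

The answer is the main theorem of \cite{PS14}, called there the Likelihood CLT. The difference of the two log-likelihoods, divided by $\sqrt\delta$, converges in law to a centered normal variable, whether or not $\theta$ is the parameter that generated the data. The theorem assumes that the generator of the hidden process has an orthonormal basis of eigenfunctions and that the coefficients of $h_\theta$ in this basis satisfy a summability condition. We prove it under the same hypotheses and with the same variance, together with its version for paths.

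Earlier work on this model goes through the nonlinear filter. Convergence to an averaged filter is treated in \cite{Kushner,Imkeller}, and \cite{PS17} extends it to misspecified parameters in models that also have a slow hidden component. The proof in \cite{PS14} is the only proof of the central limit theorem (CLT) that we know. It starts from a filter convergence theorem that rests on the estimates of \cite{Imkeller}. It then solves the Kushner--Stratonovich equation for each eigenfunction, and uses seven lemmas to control the resulting series and the mismatch between two innovation processes.

We work with the ratio $L$ of the two likelihoods and never form the filter. Under a reference measure, $L$ is a mixture of exponential martingales, and the proof has two parts.
\begin{enumerate}
\item The terms of order three and higher in the chaos expansion of $L$ have total mean square $\EX[e^A-1-A-A^2/2]$, where $A$ is the inner product of two independent copies of the centered signal. Integrating twice in time shows that this is $O(\delta^{3/2})$.
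\item The terms of order one and two form a stochastic integral whose integrand is Gaussian, with a covariance operator of norm $o(\delta)$. This one bound shows both that the quadratic variation concentrates and that the drift of the data can be ignored.
\end{enumerate}
The eigenfunctions serve only to check a mixing condition and to write the variance as a series. The authors of \cite{PS14} suggest in their conclusions that the discrete spectrum may be dispensable, and Corollary \ref{C:General} confirms this.

The tools are known, and our contribution is their combination for this problem. Chaos expansions have long been used in filtering \cite{Ocone,LMR}, and the quadratic approximation of a likelihood ratio is classical in the detection of weak random signals \cite{Poor}. The two-copy formula for the norm of a truncated likelihood ratio is a basic identity of the low-degree method; see Section 2 of \cite{KWB}. Our bound on the overlap is a continuous-time form of the Taylor argument that \cite{Rio,DD} use for moments of dependent sums; see also \cite{DM}. Gaussian limits for logarithms of partition functions are derived from related expansions in \cite{ALR,CC}, and normality of quadratic forms with small operator norm is a familiar principle \cite{deJong}. As in \cite{PS14}, the last step is the martingale CLT.

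Section \ref{S:Model} sets out the model, the assumptions and the standard facts that we quote. Subsection \ref{SS:Expansion} proves the expansion of the likelihood ratio, and Subsection \ref{SS:CLT} proves the CLT. Section \ref{S:Conclusions} concludes. Appendix \ref{A:Spectral} deduces the mixing condition from the hypotheses of \cite{PS14}. Appendix \ref{A:General} deduces it without spectral assumptions, and is not needed for the original theorem.

\section{Formulation of Problem and Known Preliminary Results}\label{S:Model}

Fix $T<\infty$. For $\theta$ in a parameter set $\Theta$ and $0<\delta<1$, let $\PP_\theta$ be a measure under which
\begin{equation}\label{E:Model}
\begin{aligned}
dY^\delta_t&=h_\theta(X^\delta_t)\,dt+dW_t,\qquad Y_0^\delta=0,&&\text{(observed, in $\R^n$)}\\
dX^\delta_t&=\frac1\delta\, b_\theta(X^\delta_t)\,dt+\frac1{\sqrt\delta}\,\sigma_\theta(X^\delta_t)\,dB_t.&&\text{(hidden, in $\R^d$)}
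\end{aligned}
\end{equation}
The Brownian motions $W,B$ and the initial state are independent, and the initial state has a law $\pi_0^\theta$ that does not depend on $\delta$. The data are generated under $\PP_\alpha$ and the likelihood is evaluated at $\theta$. Both $\alpha$ and $\theta$ are arbitrary, and they are fixed throughout.

\subsection{Notation and General Assumptions}

We write $|\cdot|$ for the Euclidean norm of a vector and the Frobenius norm of a matrix. The letter $C$ denotes finite constants that do not depend on $\delta$.

\begin{condition}\label{Cond:Basic}
For each value of the parameter:
\begin{enumerate}
\item[(i)] $b_\theta$ and $\sigma_\theta$ are Lipschitz, $\sigma_\theta\sigma_\theta^\top$ is bounded and uniformly positive definite, and $b_\theta(x)\cdot x\to-\infty$ as $|x|\to\infty$;
\item[(ii)] $h_\theta$ is bounded and continuous;
\item[(iii)] $\int|x|^3\pi_0^\theta(dx)<\infty$.
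\end{enumerate}
\end{condition}

All of this is assumed in the theorem of \cite{PS14}. We use (iii) only in Appendix \ref{A:General}.

Let $(X_r)_{r\ge0}$ be the hidden diffusion with parameter $\theta$, initial law $\pi_0=\pi_0^\theta$ and $\delta=1$. We realize it on an auxiliary probability space, independent of the data, with expectation $\EX$ and $L^2$ norm $\|\cdot\|_2$. The following consequences of (i) are classical \cite{Khasminskii,BKRS}. The transition semigroup $(P_a)_{a\ge0}$ preserves bounded continuous functions, and it has a unique invariant probability $\mu$. The law of $X_r$ is absolutely continuous with respect to $\mu$ for $r>0$, and it converges to $\mu$ in total variation as $r\to\infty$.

Put
\[
\bar h_\theta=\int h_\theta\,d\mu,\qquad g=h_\theta-\bar h_\theta,\qquad \gamma(a)=\sup_{r\ge0}\|P_ag(X_r)\|_2 .
\]
The function $\gamma$ is bounded, and it is nonincreasing by Jensen's inequality. The proof needs the following mixing property.

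\begin{condition}\label{Cond:Mixing}
$\int_0^\infty\gamma(a)^2\,da<\infty$.
\end{condition}

Define
\[
m(a)=\EX\, g(X_a),\qquad k_r(a)=\EX\big[g(X_{r+a})g(X_r)^\top\big],\qquad k_\infty(a)=\int (P_ag)\,g^\top d\mu .
\]
The Markov property gives $m(a)=\EX\,P_ag(X_0)$ and $k_r(a)=\EX[P_ag(X_r)g(X_r)^\top]$. Therefore
\begin{equation}\label{E:Kernels}
|m(a)|\le\gamma(a),\qquad |k_r(a)|\le\|g\|_\infty\gamma(a),\qquad \lim_{r\to\infty}k_r(a)=k_\infty(a).
\end{equation}
The limiting variance is built from the constants
\begin{equation}\label{E:uv}
u^2=\int_0^\infty|m(a)|^2\,da,\qquad v^2=\int_0^\infty|k_\infty(a)|^2\,da,
\end{equation}
which are finite under Condition \ref{Cond:Mixing}.

\subsection{Spectral Decomposition}

The remaining hypotheses of \cite{PS14} include the following.

\begin{condition}\label{Cond:Spectral}
The generator of $(P_a)$ on $L^2(\mu)$ has an orthonormal basis of continuous eigenfunctions $\psi_0\equiv1,\psi_1,\psi_2,\dots$, with eigenvalues $0>-\lambda_1\ge-\lambda_2\ge\cdots$. There are finite constants $C_i\ge\sup_{r\ge0}\EX\,\psi_i(X_r)^2$ such that, with $c_i=\int h_\theta\psi_i\,d\mu\in\R^n$ and $\pi_0[\psi_i]=\int\psi_i\,d\pi_0$,
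\begin{equation}\label{E:Summability}
\sum_{i,j\ge1}|c_i\cdot c_j|\left(\frac{|\pi_0[\psi_i]\pi_0[\psi_j]|}{\lambda_i+\lambda_j}+(C_i+C_j)\Big(\frac1{\lambda_i}+\frac1{\lambda_j}\Big)\right)<\infty .
\end{equation}
\end{condition}

In \cite{PS14} the supremum defining $C_i$ is taken over the variables $X^\delta_t$ with $t\le T$ and $\delta\in(0,1)$. This is the same supremum, since $X^\delta_t$ has the law of $X_{t/\delta}$ under $\PP_\theta$.

\begin{lemma}\label{L:Spectral}
Under Conditions \ref{Cond:Basic} and \ref{Cond:Spectral} we have $\gamma(a)\le Ce^{-\lambda_1a}$, so Condition \ref{Cond:Mixing} holds. Moreover,
\begin{equation}\label{E:Series}
u^2=\sum_{i,j\ge1}\frac{(c_i\cdot c_j)\,\pi_0[\psi_i]\,\pi_0[\psi_j]}{\lambda_i+\lambda_j},\qquad
v^2=\sum_{i,j\ge1}\frac{(c_i\cdot c_j)^2}{\lambda_i+\lambda_j}.
\end{equation}
\end{lemma}

The proof is a direct computation with the eigenfunction expansion of $g$, given in Appendix \ref{A:Spectral}.

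\subsection{The Likelihood Function}

Let $\PP_\theta^*$ be the usual reference measure of filtering, under which $Y^\delta$ is a Brownian motion independent of $X^\delta$ and $X^\delta$ has the same law as under $\PP_\theta$. The likelihood and the reduced likelihood are
\begin{align*}
\phi_t^{\delta,\theta}[1]&=\EE_\theta^*\Big[\exp\Big(\int_0^th_\theta(X^\delta_s)\cdot dY^\delta_s-\frac12\int_0^t|h_\theta(X^\delta_s)|^2ds\Big)\,\Big|\,(Y^\delta_s)_{s\le t}\Big],\\
\bar\phi_t^{\delta,\theta}[1]&=\exp\Big(\bar h_\theta\cdot Y_t^\delta-\frac12|\bar h_\theta|^2t\Big).
\end{align*}
By independence, the conditional expectation simply integrates out the hidden path. With
\[
f_s=g(X_{s/\delta}),\qquad V_t=Y^\delta_t-\bar h_\theta t,
\]
the ratio of the two likelihoods is therefore
\begin{equation}\label{E:Ratio}
L_t:=\frac{\phi_t^{\delta,\theta}[1]}{\bar\phi_t^{\delta,\theta}[1]}=\EX\exp\Big(\int_0^tf_s\cdot dV_s-\frac12\int_0^t|f_s|^2ds\Big).
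\end{equation}
Here and below we suppress the dependence on $\delta$.

Under $\PP_\alpha$ we have
\begin{equation}\label{E:Drift}
dV_s=\beta_s\,ds+dW_s,\qquad \beta_s=h_\alpha(X_s^\delta)-\bar h_\theta,
\end{equation}
where $\beta$ is independent of $W$ and bounded uniformly in $\delta$. Define an equivalent measure $\QQ$ by
\[
\frac{d\PP_\alpha}{d\QQ}=\exp\Big(\int_0^T\beta_s\cdot dV_s-\frac12\int_0^T|\beta_s|^2ds\Big).
\]
Girsanov's theorem, applied conditionally on $\beta$, shows that under $\QQ$ the process $V$ is a Brownian motion independent of $\beta$. The second moment of the density under $\QQ$ is $\EE_\QQ\exp\int_0^T|\beta_s|^2ds\le C$. By the Cauchy--Schwarz inequality, every random variable $\xi$ satisfies
\begin{equation}\label{E:Transfer}
\EE_\alpha|\xi|\le C\,(\EE_\QQ\,\xi^2)^{1/2}.
\end{equation}

\subsection{Three Standard Facts}

\emph{Iterated integrals.} Let $V$ be a Brownian motion and $\varphi:[0,T]\to\R^n$ a bounded deterministic function. Put $I^0_t(\varphi)=1$ and $I_t^{l+1}(\varphi)=\int_0^tI_s^l(\varphi)\,\varphi_s\cdot dV_s$. Then
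\begin{equation}\label{E:Chaos}
\begin{gathered}
\exp\Big(\int_0^t\varphi_s\cdot dV_s-\frac12\int_0^t|\varphi_s|^2ds\Big)=\sum_{l\ge0}I^l_t(\varphi)\quad\text{in }L^2,\\
\EE\big[I_t^l(\varphi)I_t^{l'}(\varphi')\big]=\frac{\mathbf 1_{\{l=l'\}}}{l!}\Big(\int_0^t\varphi_s\cdot\varphi'_s\,ds\Big)^l .
\end{gathered}
\end{equation}
The first identity is the Picard series for the stochastic exponential. The second follows from It\^o's isometry by induction. See Chapter 1 of \cite{Nualart}.

\emph{Gaussian norms.} If $H$ is a Gaussian element of a separable Hilbert space, with any mean and with covariance operator $\Gamma$, then
\begin{equation}\label{E:Gauss}
\operatorname{Var}\big(\|H\|^2\big)\le4\,\|\Gamma\|\;\EE\|H\|^2 .
\end{equation}
Indeed, in an eigenbasis of $\Gamma$ the coordinates of $H$ are independent, and a normal variable $\zeta$ of variance $\kappa$ satisfies $\operatorname{Var}(\zeta^2)=2\kappa^2+4\kappa(\EE\zeta)^2\le4\kappa\,\EE\zeta^2$.

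\emph{Martingale CLT.} Let $N^\delta$ be It\^o integrals with respect to Brownian motion. If, for a fixed $t$, the quadratic variation $\langle N^\delta\rangle_t$ converges in probability to a constant $s^2$, then $N_t^\delta\Rightarrow\mathcal N(0,s^2)$; see Chapter 1 of \cite{Kutoyants}. If $\langle N^\delta\rangle_t\to v^2t$ in probability for every $t\le T$, then $N^\delta\Rightarrow v\mathcal W$ in $C([0,T];\R)$, where $\mathcal W$ is a standard Brownian motion; see Theorem 7.1.4 of \cite{EK}.

\section{Asymptotic Results for the Likelihood Function}\label{S:Results}

We first expand $L$ up to an error that is negligible on the scale $\sqrt\delta$, and then find the limit law of the leading term.

\subsection{Expansion of the Likelihood Ratio}\label{SS:Expansion}

Define
\begin{equation}\label{E:H}
H_s=m(s/\delta)+\int_0^sK(s,r)\,dV_r,\qquad K(s,r)=\EX\big[f_sf_r^\top\big]=k_{r/\delta}\Big(\frac{s-r}\delta\Big).
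\end{equation}

\begin{theorem}\label{T:Expansion}
Assume Conditions \ref{Cond:Basic} and \ref{Cond:Mixing}. Then
\[
L_t=1+\int_0^tH_s\cdot dV_s+R_t,\qquad\text{where}\quad \EE_\QQ\sup_{t\le T}R_t^2\le C\delta^{3/2}.
\]
\end{theorem}

\begin{proof}
For each hidden path, expand the exponential in \eqref{E:Ratio} by \eqref{E:Chaos}, and then apply $\EX$. Since $f$ is bounded, the ordinary and stochastic Fubini theorems apply. The terms $l=1,2$ give $\int_0^tH_s\cdot dV_s$, and the remainder is the $\QQ$-martingale $R_t=\EX\sum_{l\ge3}I_t^l(f)$.

Let $X'$ be an independent copy of $X$ on the auxiliary space, and set
\[
f'_s=g(X'_{s/\delta}),\qquad G_s=f_s\cdot f'_s,\qquad A_t=\int_0^tG_s\,ds .
\]
Writing $R_T^2$ as an expectation over the pair $(X,X')$ and using \eqref{E:Chaos}, we get
\begin{equation}\label{E:Replica}
\EE_\QQ R_T^2=\EX\sum_{l\ge3}\frac{A_T^l}{l!}=\EX\Big[e^{A_T}-1-A_T-\frac12A_T^2\Big].
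\end{equation}

Let $\mathcal G_r$ be generated by $X$ and $X'$ up to time $r/\delta$. For $s\ge r$ and $a=(s-r)/\delta$, the Markov property gives
\[
\EX[G_s\,|\,\mathcal G_r]=P_ag(X_{r/\delta})\cdot P_ag(X'_{r/\delta}).
\]
The two factors are independent, so this variable has $L^2$ norm at most $\gamma(a)^2$. Now let $F\in C^2(\R)$ satisfy $F(0)=F'(0)=0$. Two applications of the fundamental theorem of calculus give
\[
F(A_t)=\int_0^t\!\!\int_r^tF''(A_r)\,G_r\,G_s\,ds\,dr .
\]
Take expectations, condition on $\mathcal G_r$, and use the Cauchy--Schwarz inequality. For $t\le T$ this yields
\begin{equation}\label{E:Key}
|\EX\,F(A_t)|\le\|g\|_\infty^2\int_0^t\|F''(A_r)\|_2\int_r^t\gamma\Big(\frac{s-r}{\delta}\Big)^2ds\,dr\le C\delta\,\sup_{r\le T}\|F''(A_r)\|_2 .
\end{equation}

We use \eqref{E:Key} twice. With $F(x)=x^2$ it gives $\sup_{r\le T}\|A_r\|_2\le C\sqrt\delta$. With $F(x)=e^x-1-x-x^2/2$ we have $|F''(A_r)|=|e^{A_r}-1|\le C|A_r|$, because $|A_r|\le T\|g\|_\infty^2$. Hence \eqref{E:Replica} is at most $C\delta^{3/2}$, and Doob's inequality completes the proof.
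\end{proof}

\subsection{Asymptotic Normality of the Log-Likelihood}\label{SS:CLT}

\begin{theorem}[Likelihood CLT]\label{T:CLT}
Assume Conditions \ref{Cond:Basic} and \ref{Cond:Mixing}. For each $t\in(0,T]$, under $\PP_\alpha$,
\[
\frac1{\sqrt\delta}\Big(\log\phi_t^{\delta,\theta}[1]-\log\bar\phi_t^{\delta,\theta}[1]\Big)\Rightarrow\mathcal N\big(0,\,u^2+tv^2\big)\qquad\text{as }\delta\downarrow0 .
\]
In particular, this holds under Conditions \ref{Cond:Basic} and \ref{Cond:Spectral}, with $u^2$ and $v^2$ given by \eqref{E:Series}.
\end{theorem}

The last assertion is the main theorem of \cite{PS14}. The next statement contains their corollary for paths.

\begin{corollary}[Convergence of paths]\label{C:Paths}
Assume Conditions \ref{Cond:Basic} and \ref{Cond:Mixing}, and let $\pi_0=\mu$. Then, under $\PP_\alpha$,
\[
\frac1{\sqrt\delta}\Big(\log\phi_\cdot^{\delta,\theta}[1]-\log\bar\phi_\cdot^{\delta,\theta}[1]\Big)\Rightarrow v\,\mathcal W\qquad\text{in }C([0,T];\R).
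\]
\end{corollary}

\begin{corollary}[No spectral assumption]\label{C:General}
Condition \ref{Cond:Basic} implies Condition \ref{Cond:Mixing}. Hence Theorem \ref{T:CLT} and Corollary \ref{C:Paths} hold without any assumption on the spectrum, with $u^2$ and $v^2$ given by \eqref{E:uv}.
\end{corollary}

Corollary \ref{C:General} is proved in Appendix \ref{A:General}. Two remarks precede the other proofs.

\begin{remark}
The two parts of the variance come from the two orders of the expansion. The first chaos records the relaxation of the prior towards $\mu$ and contributes $u^2$. The second records the autocovariance of the signal and contributes $tv^2$.
\end{remark}

\begin{remark}
The true parameter enters only through the process $\beta$ in \eqref{E:Drift}. The same limit therefore holds whenever the data are Brownian noise plus the integral of an independent signal that is bounded uniformly in $\delta$. That signal need not be Markov or ergodic.
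\end{remark}

\begin{proof}[Proof of Theorem \ref{T:CLT}]
Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the inner product and norm of $L^2([0,t];\R^n)$. By Theorem \ref{T:Expansion} and \eqref{E:Drift},
\begin{equation}\label{E:Split}
\frac{L_t-1}{\sqrt\delta}=\frac1{\sqrt\delta}\int_0^tH_s\cdot dW_s+\frac{\langle H,\beta\rangle}{\sqrt\delta}+\frac{R_t}{\sqrt\delta}.
\end{equation}
The first term is an It\^o integral under $\PP_\alpha$, with quadratic variation $\|H\|^2/\delta$. We estimate $\|H\|^2$ and $\langle H,\beta\rangle$ under $\QQ$, and then return to $\PP_\alpha$.

\emph{Step 1: the mean of $\|H\|^2$.} It\^o's isometry in \eqref{E:H} and a change of variables give
\begin{equation}\label{E:Mean}
\frac1\delta\,\EE_\QQ\|H\|^2=\int_0^{t/\delta}|m(a)|^2da+\int_0^t\!\!\int_0^{(t-r)/\delta}|k_{r/\delta}(a)|^2\,da\,dr\;\longrightarrow\;u^2+tv^2 .
\end{equation}
The limit follows from \eqref{E:Kernels} by dominated convergence.

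\emph{Step 2: the covariance of $H$.} Put $\eps=\int_0^T\gamma(s/\delta)\,ds$. Then $\eps=o(\sqrt\delta)$, because for every $a_0>0$ the Cauchy--Schwarz inequality gives
\[
\eps\le\delta a_0\gamma(0)+\Big(\delta T\int_{a_0}^\infty\gamma(a)^2da\Big)^{1/2}.
\]
Let $(\mathsf K\varphi)_s=\int_0^sK(s,r)\varphi_r\,dr$. Since $|K(s,r)|\le C\gamma((s-r)/\delta)$, Young's convolution inequality gives $\|\mathsf K\|\le C\eps$.

Under $\QQ$, the process $H$ is a Gaussian element of $L^2([0,t];\R^n)$ that is independent of $\beta$. Its mean is $M=m(\cdot/\delta)$ and its covariance operator is $\Gamma=\mathsf K\mathsf K^*$. Thus $\|\Gamma\|\le C\eps^2$, and $|\langle M,\beta\rangle|\le C\eps$ by \eqref{E:Kernels}. Using \eqref{E:Gauss} and \eqref{E:Mean} for the first estimate and conditioning on $\beta$ for the second, we obtain
\begin{align*}
\operatorname{Var}_\QQ\big(\|H\|^2\big)&\le C\eps^2\delta=o(\delta^2),\\
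\EE_\QQ\langle H,\beta\rangle^2&=\EE_\QQ\big[\langle M,\beta\rangle^2+\langle\Gamma\beta,\beta\rangle\big]\le C\eps^2=o(\delta).
\end{align*}

\emph{Step 3: conclusion.} Steps 1 and 2 and Theorem \ref{T:Expansion} give
\begin{equation}\label{E:Three}
\frac{\|H\|^2}\delta\to u^2+tv^2,\qquad\frac{\langle H,\beta\rangle}{\sqrt\delta}\to0,\qquad\sup_{s\le T}\frac{|R_s|}{\sqrt\delta}\to0
\end{equation}
in mean square under $\QQ$. By \eqref{E:Transfer}, these limits also hold in $\PP_\alpha$-probability. The martingale CLT and \eqref{E:Split} now show that $(L_t-1)/\sqrt\delta\Rightarrow\mathcal N(0,u^2+tv^2)$ under $\PP_\alpha$. Since $|\log x-(x-1)|\le(x-1)^2$ for $|x-1|\le1/2$, the variable $(\log L_t)/\sqrt\delta$ has the same limit.

The last assertion of the theorem follows from Lemma \ref{L:Spectral}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:Paths}]
Here $m\equiv0$, so $u=0$. By \eqref{E:Three} and the martingale CLT, the first term in \eqref{E:Split} converges to $v\mathcal W$ as a process, and the last term tends to zero uniformly in probability. The middle term $\Delta_t=\delta^{-1/2}\int_0^tH_s\cdot\beta_s\,ds$ tends to zero in probability for each $t$, and
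\[
|\Delta_t-\Delta_s|\le C\,|t-s|^{1/2}\Big(\frac1\delta\int_0^T|H_r|^2dr\Big)^{1/2}.
\]
The last factor is bounded in probability by \eqref{E:Three}. Comparison with a finite grid of times then gives $\sup_{t\le T}|\Delta_t|\to0$ in probability. Hence $(L-1)/\sqrt\delta\Rightarrow v\mathcal W$, and we pass to the logarithm as before.
\end{proof}

\section{Conclusions \& Future Work}\label{S:Conclusions}

On the scale $\sqrt\delta$, the error of the reduced log-likelihood is a quadratic functional of the data that involves only the mean and the two-point function of the signal. Its normality follows from the overlap bound \eqref{E:Key} and a bound on the norm of one Volterra operator. No information about the spectrum is needed.

As in \cite{PS14}, we have assumed that the observation function is bounded. This is used in \eqref{E:Transfer} and in the bound on \eqref{E:Replica}. For unbounded functions these second moments may be infinite, and a truncation would be required. We have not treated that case, nor the models of \cite{PS17} with a slow hidden component.

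\appendix

\section{Proof of Lemma \ref{L:Spectral}}\label{A:Spectral}

We first show that
\begin{equation}\label{E:Sigma}
S:=\sum_{i\ge1}|c_i|\sqrt{C_i}<\infty .
\end{equation}
The law of $X_r$ converges to $\mu$ and $\int\psi_i^2d\mu=1$, so $C_i\ge1$ and $\sqrt{C_i}\le C_i$. Keeping a single $j$ in \eqref{E:Summability} therefore gives $\sum_i|c_i\cdot c_j|\sqrt{C_i}<\infty$. Choose a finite set $J$ such that the vectors $c_j$, $j\in J$, span the same subspace of $\R^n$ as all the $c_i$, $i\ge1$. On this subspace $|x|\le C\sum_{j\in J}|x\cdot c_j|$, and \eqref{E:Sigma} follows.

In $L^2(\mu)$ we have
\begin{equation}\label{E:Pag}
P_ag=\sum_{i\ge1}e^{-\lambda_ia}c_i\psi_i .
\end{equation}
Since $\sum_i|c_i|\le S$, the series also converges $\mu$-almost everywhere. For $r>0$ the law of $X_r$ is absolutely continuous with respect to $\mu$, so \eqref{E:Pag} holds almost surely at $X_r$. Minkowski's inequality gives $\|P_ag(X_r)\|_2\le Se^{-\lambda_1a}$. This extends to $r=0$ because $P_ag$ is bounded and continuous. Thus $\gamma(a)\le Se^{-\lambda_1a}$.

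Next evaluate \eqref{E:Pag} at $X_r$, take expectations, and let $r\downarrow0$. The variables $\psi_i(X_r)$ are bounded in $L^2$ and converge almost surely to $\psi_i(X_0)$, so their means converge to $\pi_0[\psi_i]$. The terms of the series are dominated by $|c_i|\sqrt{C_i}$. This gives the first of the formulas
\[
m(a)=\sum_{i\ge1}e^{-\lambda_ia}\pi_0[\psi_i]\,c_i,\qquad k_\infty(a)=\sum_{i\ge1}e^{-\lambda_ia}c_ic_i^\top,
\]
and the second follows from \eqref{E:Pag} by orthonormality. Both series converge absolutely, uniformly in $a$. Taking squared norms and integrating term by term over $a\in(0,\infty)$ gives \eqref{E:Series}. \qed

\section{Proof of Corollary \ref{C:General}}\label{A:General}

We use the polynomial ergodicity theorem of \cite{Veretennikov}; see also \cite{PV}. Under Condition \ref{Cond:Basic}(i) it states that $\mu$ has moments of all orders and that, for every $q>1$ and $p>2q$,
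\begin{equation}\label{E:Poly}
\|P_a(x,\cdot)-\mu\|_{TV}\le C_{p,q}\,(1+|x|^p)(1+a)^{-q},\qquad x\in\R^d,\ a\ge0 .
\end{equation}
We take $p=3$ and $q=5/4$, and write $U_l(x)=(1+|x|^2)^{l/2}$. Then $|P_ag|\le C(1+a)^{-5/4}U_3$. Since also $|P_ag|\le\|g\|_\infty$,
\[
\gamma(a)^2\le C(1+a)^{-5/4}\sup_{r\ge0}\EX\,U_3(X_r).
\]
It remains to show that the supremum is finite.

Let $\mathcal L$ be the generator of $X$, and let $\EX_x$ denote expectation for the process started at $x$. We have $\mathcal LU_l=l\,U_{l-2}\,(b_\theta(x)\cdot x+O(1))$, so $\mathcal LU_3$ and $\mathcal LU_6$ are nonpositive outside some closed ball $\mathbb B$. In particular $\mathcal LU_6\le C$ everywhere, and $\EX_yU_6(X_s)\le C(1+s)$ for $y\in\mathbb B$. For such $y$, the Cauchy--Schwarz inequality and \eqref{E:Poly} give
\[
\EX_yU_3(X_s)\le\int U_3\,d\mu+C\Big(\EX_yU_6(X_s)+\int U_6\,d\mu\Big)^{1/2}\|P_s(y,\cdot)-\mu\|_{TV}^{1/2}\le C,
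\]
uniformly in $s\ge0$.

For a general starting point $x$, let $\tau$ be the entrance time into $\mathbb B$. The process $U_3(X_{r\wedge\tau})$ is a nonnegative supermartingale, so the strong Markov property gives
\[
\EX_xU_3(X_r)\le\EX_x\big[U_3(X_r);\,r<\tau\big]+\sup_{y\in\mathbb B,\ s\ge0}\EX_yU_3(X_s)\le U_3(x)+C .
\]
Integrating against $\pi_0$ and using Condition \ref{Cond:Basic}(iii) completes the proof. \qed

\end{document}
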